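\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\geuc}{g_{\mathrm{euc}}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}

\title{A positive mass theorem under an integral bound\\ on the boundary mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hirsch and Miao proved that an asymptotically flat $n$-manifold with nonnegative scalar curvature has nonnegative mass if its boundary mean curvature obeys a pointwise bound given by the conformal Green's function. We extend this to a sharp family of $L^{n-1}$ conditions, of which theirs is an endpoint. In particular, the mass-to-capacity ratio is at least one minus the normalized $L^{n-1}$ norm of the positive part of the mean curvature. This inequality was previously known in dimension three, for connected boundary and simple topology. We also prove Bray's conjectured inequality for zero area singularities. The main step is an approximate form of the Bray--Jauregui conformal conjecture, which allows us to apply the Riemannian Penrose inequality to an arbitrary boundary.
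\end{abstract}

\section{Introduction}

Throughout, $(M^n,g)$, $n\ge3$, is a smooth connected asymptotically flat manifold with scalar curvature $R\ge0$, ADM mass $m$, and nonempty compact boundary $\Sigma$. As in \cite{HM}, asymptotic flatness means that the complement of a compact set is diffeomorphic to the complement of a ball in $\R^n$, where
\[
g-\geuc=O_2(|x|^{-\tau}),\qquad R=O(|x|^{-\tau'}),\qquad \tau>\tfrac{n-2}2,\quad \tau'>n.
\]
We make no topological or spin assumption. The boundary need not be connected or outer-minimizing.

Let $\nu$ be the unit normal of $\Sigma$ pointing into $M$, and let $H=\dv_\Sigma\nu$. Let $v$ and $G$ be the solutions of
\[
\Delta v=0,\qquad \Delta G-\tfrac{n-2}{4(n-1)}RG=0
\]
that equal $1$ on $\Sigma$ and tend to $0$ at infinity. On $\Sigma$ put
\[
\eta=\frac H{n-1},\qquad \rho=-\frac{\partial_\nu v}{n-2},\qquad \hat\rho=-\frac{\partial_\nu G}{n-2}.
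\]
The maximum principle gives $0<\rho\le\hat\rho$. Let $\omega$ be the area of the unit sphere $S^{n-1}$. \emph{All integrals over $\Sigma$ and its subsets, and all norms $\|\cdot\|_p$, use the normalized measure $d\sigma=\omega^{-1}d\Hn$.} An integral without a domain is over $\Sigma$. The capacity of $\Sigma$ is $\cc=\int\rho$. Outside the Euclidean unit ball, $\eta=\rho=\hat\rho=\cc=\sigma(\Sigma)=1$.

A \emph{Schwarzschild exterior} is a manifold isometric to
\[
\Big(\{|x|\ge r_0\},\ \big(1+\tfrac m2|x|^{2-n}\big)^{\frac4{n-2}}\geuc\Big),
\qquad m\in\R,\quad r_0>0,\quad r_0^{n-2}+\tfrac m2>0 .
\]

\subsection{Previous results}

Hirsch and Miao \cite[Theorems 1.2 and 5.1]{HM} proved the implications
\begin{equation}\label{eq:HM}
\eta\le\hat\rho\ \Longrightarrow\ m\ge0,
\qquad\qquad
\eta\le\theta\rho\ \Longrightarrow\ m\ge\frac{2(1-\theta)}{2-\theta}\,\cc\quad(\theta<2),
\end{equation}
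together with rigidity. The case $\theta=0$ is Bray's mass--capacity inequality \cite{Bray}. There are other pointwise conditions on $H$, stated in terms of the intrinsic geometry of $\Sigma$. See Herzlich \cite{Her1,Her2}, Raulot \cite{Rau}, and Ellithy--Kakkat--McCormick \cite{EKM} with the references there.

Integral conditions are known when $n=3$, $\Sigma$ is connected and $H_2(M,\Sigma)=0$. In that setting Miao \cite{Miao} proved
\begin{equation}\label{eq:Miao}
m\ge\cc\,(1-\|\eta\|_2),\qquad m\ge2\cc\,(1-\|\rho\|_2).
\end{equation}
Bray and Miao \cite{BM} had obtained the first inequality for $\|\eta\|_2\le1$, using the inverse mean curvature flow of Huisken and Ilmanen \cite{HI}. Related results and refinements include \cite{Oro,XYZ,CF}. These proofs apply the Gauss--Bonnet theorem to connected level sets, which restricts both the dimension and the topology.

Finally, the inequality
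\begin{equation}\label{eq:ZAS}
m\ge2\cc-2\|\rho\|_p^2,\qquad p=\tfrac{2(n-1)}n,
\end{equation}
is a form of Bray's conjectured \emph{zero area singularity (ZAS) inequality} \cite{BJ,BrayZAS,Jau}. Robbins \cite{Rob} proved the ZAS inequality for one singularity in dimension three. Bray and Jauregui \cite{BJ} reduced the case of several singularities to their \emph{conformal conjecture}, on which there are partial results by Jauregui \cite{Jau} and Kumar \cite{Kum}.

\subsection{New results}

Our main theorem has no hypothesis on the boundary. Write $t_+=\max(t,0)$.

\begin{theorem}\label{thm:main}
For every $\theta<2$,
\begin{equation}\label{eq:main}
m\ \ge\ \frac{2\cc}{2-\theta}\Big(1-\theta-\big\|(\eta-\theta\hat\rho)_+\big\|_{n-1}\Big).
\end{equation}
Equality holds if and only if $(M,g)$ is a Schwarzschild exterior with $\eta\ge\theta\rho$.
\end{theorem}

This contains both statements in \eqref{eq:HM}. It has two immediate corollaries.

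\begin{corollary}\label{cor:PMT}
If $\|(\eta-\theta\hat\rho)_+\|_{n-1}\le1-\theta$ for some $\theta\le1$, then $m\ge0$. In that case $m=0$ if and only if $(M,g)$ is isometric to $\R^n$ minus a round ball.
\end{corollary}

The main theorem of \cite{HM} is the endpoint $\theta=1$.

\begin{corollary}\label{cor:Will}
We have
\[
\frac m{\cc}\ \ge\ 1-\bigg(\frac1\omega\int_\Sigma\Big(\frac{H_+}{n-1}\Big)^{n-1}d\Hn\bigg)^{\frac1{n-1}},
\]
with equality exactly for Schwarzschild exteriors with $H\ge0$.
\end{corollary}

In particular, $m\ge0$ whenever $H\le(n-1)(\omega/|\Sigma|)^{1/(n-1)}$. For connected $\Sigma$, Herzlich \cite{Her2} obtains $m\ge0$ when $M$ is spin and $H\le|\Sigma|^{-1/(n-1)}(\frac{n-1}{n-2}\mathcal Y(\Sigma))^{1/2}$, where $\mathcal Y$ is the Yamabe constant. Corollary \ref{cor:Will} removes the spin assumption and replaces $\mathcal Y(\Sigma)$ by its largest possible value $(n-1)(n-2)\omega^{2/(n-1)}$.

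\begin{theorem}\label{thm:ZAS}
With $p=2(n-1)/n$,
\[
m\ \ge\ 2\cc-2\|\rho\|_p^2\ \ge\ 2\cc\,(1-\|\rho\|_{n-1}).
\]
The first inequality is an equality if and only if $(M,g)$ is isometric to the exterior of a round ball with a metric $U^{4/(n-2)}\geuc$, where $U$ is positive, harmonic and tends to $1$ at infinity.
\end{theorem}

Thus both inequalities \eqref{eq:Miao} extend to all dimensions, all topologies and any number of boundary components.

Theorem \ref{thm:ZAS} also gives the ZAS inequality in its original form. The mass $m_{\rm ZAS}$ of a collection of zero area singularities is defined in \cite{BJ} as the supremum of $\limsup_k(-2\|\rho_k\|_p^2)$ over sequences of smooth hypersurfaces $\Sigma_k$ converging to the singular boundary. Here $\rho_k$ and its norm are computed for the region outside $\Sigma_k$. Applying Theorem \ref{thm:ZAS} to these regions gives $m\ge m_{\rm ZAS}$.

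All these results follow from one inequality.

\begin{theorem}\label{thm:general}
Let $s\in[0,1]$, and let $\gamma$ be a positive continuous function on $\Sigma$ with
\begin{equation}\label{eq:adm}
\big\|\big(\gamma-s(2\hat\rho-\eta)\big)_+\big\|_{n-1}\le1-s .
\end{equation}
Then
\begin{equation}\label{eq:general}
m\ge2\cc-2\int\frac{\rho^2}\gamma .
\end{equation}
If $s>0$ and equality holds, then $(M,g)$ is a Schwarzschild exterior.
\end{theorem}

To see the gain over \eqref{eq:HM}, push a Schwarzschild horizon outward by a bump of height $\varepsilon^{3/2}\psi(y/\varepsilon)$, where $\psi\ge0$ is smooth, nonzero and compactly supported. The resulting boundaries are bounded in $C^{1,1/2}$, so $\hat\rho=\rho$ stays bounded, whereas $\max\eta\to\infty$ as $\varepsilon\to0$. For small $\varepsilon$, every hypothesis in \eqref{eq:HM} therefore fails. But $\|\eta\|_{n-1}=O(\varepsilon^{1/2})$ and $\cc\ge m$, so Corollary \ref{cor:Will} is asymptotically sharp on these examples.

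\subsection{Method and external inputs}

The conformal conjecture asks for a harmonic conformal factor for which the outermost least-area enclosure of $\Sigma$ is minimal and has the same area as $\Sigma$. The idea of applying the Penrose inequality to such a metric is due to Bray and Jauregui \cite{BJ}. We do not prove the exact conjecture. We prove an approximate version, Theorem \ref{thm:conf}, by a fixed point argument. In our version the enclosure is disjoint from $\Sigma$, and the new mean curvature of $\Sigma$ is almost nonnegative. Testing this last inequality against the conformal factor brings $H$ into the mass estimate.

The deep inputs are the Penrose and mass--capacity inequalities, stated in Section \ref{sec:quoted}. For $n\le7$ these are published results. For $n\ge8$ we rely on their extension to singular minimal boundaries in the preprint of Bi and Zhu \cite{BZ}.

\section{Preliminaries}

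Put $q=\frac{2(n-1)}{n-2}$ and $\alpha=\frac1n$. Note that $\frac1p+\frac1q=1$ and $\frac1{n-1}+\frac2q=1$.

\subsection{The Dirichlet-to-Neumann operator}

A function that is harmonic near infinity and tends to $u_\infty$ has an expansion
\[
u=u_\infty+b|x|^{2-n}+O_2(|x|^{2-n-\epsilon})
\]
for some $\epsilon>0$; see \cite[Appendix A]{MMT}. If $u>0$ and $u_\infty=1$, then $u^{4/(n-2)}g$ is asymptotically flat with mass $m+2b$.

For $f\in C^0(\Sigma)$, let $Pf$ be the harmonic extension of $f$ that tends to $0$ at infinity. If $f\in C^{1,\alpha}$, then $Pf$ is $C^{1,\alpha}$ up to $\Sigma$ \cite[\S8.11]{GT}, and we set
\[
\Lambda f=-\tfrac1{n-2}\,\partial_\nu Pf .
\]
Thus $\Lambda1=\rho$. The operator $\Lambda$ is a self-adjoint elliptic pseudodifferential operator of order one \cite[Chapter 7]{Tay}; the end contributes only a smoothing operator.

Write $Pf=v\zeta$. Then $\zeta$ is bounded and $|\nabla Pf|^2=v^2|\nabla\zeta|^2+\langle\nabla v,\nabla(v\zeta^2)\rangle$. Integration by parts gives the usual ground state identity
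\begin{equation}\label{eq:Q}
Q(f):=\int f\Lambda f-\int\rho f^2=\frac1{(n-2)\omega}\int_Mv^2|\nabla\zeta|^2\,d\mathrm{vol}\ \ge0 .
\end{equation}
So the elliptic operator $\Lambda-\rho$ is nonnegative. Since $M$ is connected, its kernel consists of the constants. Hence, with $\bar f$ the mean of $f$ over $\Sigma$,
\begin{equation}\label{eq:gap}
Q(f)\ge c\,\|f-\bar f\|_2^2\qquad\text{for some }c>0 .
\end{equation}

By \eqref{eq:Q}, $2\Lambda+N$ is invertible for each constant $N\ge0$. Its inverse has order $-1$, so it is bounded between the following spaces \cite[Chapter 13]{Tay}:
\begin{equation}\label{eq:map}
L^n(\Sigma)\to W^{1,n}(\Sigma)\subset C^\alpha(\Sigma),\qquad C^\alpha(\Sigma)\to C^{1,\alpha}(\Sigma).
\end{equation}
The inverse preserves nonnegativity, and it maps smooth positive functions to positive functions. Indeed, if a smooth $f$ attains its minimum at $x_0$, then $Pf\ge f(x_0)v$ with equality at $x_0$. Hence $(2\Lambda+N)f(x_0)\le(2\rho(x_0)+N)f(x_0)$. This proves both claims for smooth data, and the first extends to continuous data by approximation.

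\subsection{Harmonic conformal factors}

Let $C_+$ be the set of positive continuous functions on $\Sigma$, with the uniform metric. For $f\in C_+$ put
\[
u_f=1-v+Pf,\qquad g_f=u_f^{4/(n-2)}g .
\]
The function $u_f$ is positive and harmonic, equals $f$ on $\Sigma$, and tends to $1$. The metric $g_f$ is smooth with nonnegative scalar curvature in the interior of $M$. Its area element on hypersurfaces is $u_f^q\,d\Hn$.

The coefficient of $|x|^{2-n}$ in $Pf$ is $\int\Lambda f=\int\rho f$, and the capacitary potential of $g_f$ is $Pf/u_f$. Therefore
\begin{equation}\label{eq:massf}
m(g_f)=2\int\rho f-\mu,\qquad \cc(g_f)=\int\rho f,\qquad\text{where }\ \mu:=2\cc-m .
\end{equation}
These formulas pass from smooth to continuous $f$ by uniform approximation. For $f\in C_+\cap C^{1,\alpha}$, the mean curvature of $\Sigma$ in $g_f$ is $(n-1)f^{1-q}\cM(f)$, where
\begin{equation}\label{eq:M}
\cM(f):=\eta f+\tfrac2{n-2}\,\partial_\nu u_f=\eta f+2\rho-2\Lambda f .
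\end{equation}

\subsection{Quoted theorems}\label{sec:quoted}

For an exterior region $E$ with metric $g'$, let $\capa(\partial E)$ be the infimum of $\frac1{(n-2)\omega}\int_E|\nabla\phi|_{g'}^2\,d\mathrm{vol}_{g'}$ over Lipschitz functions $\phi$ that equal $1$ outside $E$ and vanish near infinity. For smooth boundaries this is the capacity $\cc$ defined above.

\begin{theorem}[Penrose and mass--capacity inequalities]\label{thm:RPI}
Let $E$ be a connected open subset of a smooth Riemannian $n$-manifold $(M',g')$ without boundary and with nonnegative scalar curvature. Suppose that $\overline E$ is the union of a compact set and one asymptotically flat end of mass $m'$. Suppose that $\partial E$ is a nonempty compact locally perimeter-minimizing boundary in $M'$, and that removing from $E$ any bounded set of positive volume strictly increases its perimeter. Then
\[
m'\ge\frac12\Big(\frac{|\partial E|_{g'}}\omega\Big)^{\frac{n-2}{n-1}},\qquad m'\ge\capa(\partial E).
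\]
\end{theorem}

For $n\le7$, $\partial E$ is a smooth minimal hypersurface, possibly disconnected. The first inequality is then due to Bray \cite{Bray} and Bray--Lee \cite[Theorem 1.4]{BL}. The second is due to Bray \cite{Bray}; see \eqref{eq:HM} with $\theta=0$ for higher dimensions. For $n\ge8$, $\partial E$ may have a singular set of dimension at most $n-8$. The statement is then a special case of \cite[Theorem 1.2 and Proposition 3.6]{BZ}; see also \cite{OAI} for the first inequality.

\begin{theorem}[{\cite{Bray}; \cite[Theorem 1.5 with $c=0$]{HM}}]\label{thm:rig}
If $H\le0$ and $m=\cc$, then $(M,g)$ is a Schwarzschild exterior.
\end{theorem}

\section{Least-area enclosures and their contact sets}

We use standard facts about sets of finite perimeter \cite{Mag}, and identify sets that differ by a null set. Attach an open collar to $M$ along $\Sigma$ and extend $g$ smoothly. Balls and reduced boundaries $\partial^*E$ are taken in this larger manifold, so area lying on $\Sigma$ is counted.

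Let $\mathcal E$ be the class of sets $E\subset M$ of finite perimeter with $M\setminus E$ bounded. For $f\in C_+$ put
\[
\cA_f(E)=\frac1\omega\int_{\partial^*E}u_f^q\,d\Hn,\qquad A(f)=\inf_{E\in\mathcal E}\cA_f(E).
\]
Taking $E=M$ shows that $A(f)\le\int f^q$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(i)] For each $f\in C_+$, the functional $\cA_f$ has a largest minimizer $E_f^+$ and a smallest minimizer $E_f^-$.
\item[(ii)] $A$ is continuous on $C_+$. If $f_j\to f$ in $C_+$ and $E_j$ minimizes $\cA_{f_j}$, then a subsequence of $E_j$ converges in $L^1$ to a minimizer of $\cA_f$.
\item[(iii)] $A(f)\le C(1+\|f\|_\infty)^{q/2}$, where $C$ depends only on $(M,g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose $a\le f\le b$ with $0<a\le1\le b$. Then $a\le u_f\le b$ and $|u_f-1|\le bv$, so $|\nabla u_f|\le Cb|x|^{1-n}$ far out. Let $Y$ be the outward unit normal field of the coordinate spheres. Then $\dv(u_f^qY)>0$ on $\{|x|>r_1\}$ for some $r_1=r_1(a,b)$. For almost every $r>r_1$, the divergence theorem on $\{|x|>r\}\setminus E$ gives
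\[
\cA_f(E\cup\{|x|>r\})\le\cA_f(E),
\]
with strict inequality unless $E\supset\{|x|>r\}$. By compactness and lower semicontinuity of perimeter, minimizers exist. They all contain $\{|x|>r_1\}$, and they form an $L^1$-compact family. This family is closed under finite unions and intersections, because
\[
\cA_f(E\cup F)+\cA_f(E\cap F)\le\cA_f(E)+\cA_f(F).
\]
Minimizing and maximizing the volume of $M\setminus E$ within the family gives $E_f^+$ and $E_f^-$.

(ii) By the maximum principle, $u_{f_j}/u_f\to1$ uniformly on $M$. Thus $A(f_j)\to A(f)$, and $E_j$ is a minimizing sequence for $\cA_f$. The sets $M\setminus E_j$ lie in a fixed compact set, so the claim follows as in (i).

(iii) We have $u_f\le1+C\|f\|_\infty|x|^{2-n}$ in the end. Take $E=\{|x|>r\}$ with $r^{n-2}$ a fixed large multiple of $1+\|f\|_\infty$. Then $\cA_f(E)\le Cr^{n-1}$, and $\frac{n-1}{n-2}=\frac q2$.
\end{proof}

Define the \emph{contact set} of $f$ and the \emph{contact relation} by
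\begin{align*}
T(f)&=\{x\in\Sigma:\ \mathrm{vol}(E_f^+\cap B_r(x))>0\ \text{ for all }r>0\},\\
Z&=\{(f,x)\in C_+\times\Sigma:\ x\in T(f)\}.
\end{align*}

\begin{lemma}\label{lem:contact}
The set $Z$ is closed in $C_+\times\Sigma$. Moreover, $\int_{T(f)}f^q\le A(f)$ for all $f\in C_+$.
\end{lemma}

\begin{proof}
Let $a\le f\le b$ as above and $x\in T(f)$. Put $E=E_f^+$ and $\beta(r)=\mathrm{vol}(E\cap B_r(x))>0$. The set $E\setminus B_r(x)$ belongs to $\mathcal E$. Comparing it with $E$ gives, for almost every small $r$,
\[
a^q\,\Hn(\partial^*E\cap B_r(x))\le b^q\beta'(r).
\]
The isoperimetric inequality for $E\cap B_r(x)$ then yields $\beta^{(n-1)/n}\le C(1+(b/a)^q)\beta'$. Hence
\begin{equation}\label{eq:dens}
\mathrm{vol}(E_f^+\cap B_r(x))\ge cr^n\qquad(0<r<r_2),
\end{equation}
where $c,r_2>0$ depend only on $a$, $b$ and $(M,g)$.

Suppose $(f_j,x_j)\in Z$ converges to $(f,x)\in C_+\times\Sigma$. By Lemma \ref{lem:basic}, a subsequence of $E_{f_j}^+$ converges to a minimizer of $\cA_f$, which is contained in $E_f^+$. The estimate \eqref{eq:dens} passes to the limit, so $x\in T(f)$. Thus $Z$ is closed.

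At each point of $T(f)$, the set $E_f^+$ has positive lower density by \eqref{eq:dens}. Its upper density there is at most $\frac12$, since $E_f^+\subset M$. So $T(f)$ lies in the essential boundary of $E_f^+$. By Federer's theorem \cite[Theorem 16.2]{Mag}, it lies in $\partial^*E_f^+$ up to an $\Hn$-null set. Hence $\int_{T(f)}f^q\le\cA_f(E_f^+)=A(f)$.
\end{proof}

\begin{lemma}\label{lem:barrier}
If $f\in C_+\cap C^{1,\alpha}$ and $\cM(f)(x_0)<0$, then $x_0\notin T(f)$.
\end{lemma}

\begin{proof}
Take Fermi coordinates $(y,t)$ centered at $x_0$, in which $M=\{t\ge0\}$. For $\kappa>0$ put $\psi=t+\kappa|y|^2$ and $Y=\nabla\psi/|\nabla\psi|$. By \eqref{eq:M},
\[
\dv(u_f^qY)(x_0)=(n-1)f(x_0)^{q-1}\cM(f)(x_0)+O(\kappa).
\]
Fix $\kappa$ so small that this is negative. Since $u_f$ is $C^1$ up to $\Sigma$, for small $r>0$ we have $\dv(u_f^qY)<0$ on $D=M\cap\{\psi<r\}$. This set is a small neighborhood of $x_0$ in $M$.

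Let $E=E_f^+$. For almost every such $r$, the divergence theorem gives
\begin{align*}
\int_{E\cap D}\dv(u_f^qY)\,d\mathrm{vol}
&\ge\int_{E\cap\{\psi=r\}}u_f^q\,d\Hn-\int_{\partial^*E\cap D}u_f^q\,d\Hn\\
&=\omega\big(\cA_f(E\setminus D)-\cA_f(E)\big)\ \ge\ 0 .
\end{align*}
Therefore $E\cap D$ has zero volume.
\end{proof}

\begin{lemma}\label{lem:penrose}
If $f\in C_+$ and $T(f)=\emptyset$, then
\[
A(f)^{2/q}\le4\int\rho f-2\mu,\qquad \mu\le\int\rho f .
\]
\end{lemma}

\begin{proof}
Since $\Sigma$ is compact, the set $E=E_f^-\subset E_f^+$ avoids a neighborhood of $\Sigma$. It minimizes perimeter for the smooth metric $g_f$ under all compactly supported changes in the interior of $M$. Take its open representative. Then $\partial E$ is nonempty and compact, and it is smooth outside a closed set of dimension at most $n-8$.

Each regular point of $\partial E$ adjoins exactly one component of $E$. Deleting a bounded component would therefore decrease the perimeter, so $E$ is connected. Since $E$ is the smallest minimizer, removing a bounded set of positive volume strictly increases its perimeter.

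Theorem \ref{thm:RPI} now gives $m(g_f)\ge\frac12A(f)^{2/q}$ and $m(g_f)\ge\capa(\partial E)$. Every test function for $\capa(\partial E)$ equals $1$ on $\Sigma$, so $\capa(\partial E)\ge\cc(g_f)$. The lemma follows from \eqref{eq:massf}.
\end{proof}

\section{An approximate form of the conformal conjecture}

\begin{theorem}\label{thm:conf}
There is a constant $C_0=C_0(M,g)$ with the following property. For every $\varepsilon>0$ there exists $f\in C^{1,\alpha}(\Sigma)$ with $0<f\le C_0$ such that
\[
T(f)=\emptyset,\qquad \int f^q\le A(f)+\varepsilon,\qquad \cM(f)\ge-\varepsilon f .
\]
\end{theorem}

The idea is to prescribe $\cM(f)/f$ to be slightly negative on $Z$ and very large away from $Z$. The first requirement rules out contact, by Lemma \ref{lem:barrier}. An energy estimate shows that $\cM(f)/f$ can be very large only on a small set. So $f$ is close to a function whose contact set fills most of $\Sigma$, and this gives the area bound.

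\begin{proof}
Fix parameters $\lambda\ge1$, $K\ge1$ and $\delta>0$. In this proof, $C$ denotes constants that depend only on $(M,g)$, and not on $\lambda$, $K$ or $\delta$.

\medskip\noindent\emph{Step 1: a fixed point.}
Give $C_+\times\Sigma$ the metric $\|f-f'\|_\infty+d_g(x,x')$, where $d_g$ is the distance in $M$. For $f\in C_+$ define functions on $\Sigma$ by
\[
\chi_{\delta,f}(x)=\Big(1-\delta^{-1}\dist\big((f,x),Z\big)\Big)_+,\qquad
h_{\delta,f}=\lambda(1-\chi_{\delta,f})-\lambda^{-1},
\]
with the convention $\dist(\cdot,\emptyset)=\infty$. Both are Lipschitz in $(f,x)$, and $-1\le h_{\delta,f}\le\lambda$. Put $N=\lambda+\|\eta\|_\infty$, so that $N+\eta-h_{\delta,f}\ge0$. Define
\[
\Phi(f)=(2\Lambda+N)^{-1}\Big[\,2\rho+(N+\eta-h_{\delta,f})\min(f,K)\,\Big].
\]
The bracket depends continuously on $f$ in $C^0$. It is at least $2\rho$, and it is bounded above independently of $f$ and $\delta$. By \eqref{eq:map} and the positivity of $(2\Lambda+N)^{-1}$, the map $\Phi$ sends $C_+$ continuously into a set
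\[
\mathcal K=\{f:\ f\ge a,\ \|f\|_{C^\alpha}\le b\}\subset C_+ .
\]
Here $a,b>0$ may depend on $\lambda$ and $K$, but not on $\delta$. The set $\mathcal K$ is convex and compact in $C^0$. By Schauder's theorem, $\Phi$ has a fixed point $f_\delta\in\mathcal K$.

For $f=f_\delta$ the bracket is in $C^\alpha$, so $f_\delta\in C^{1,\alpha}$. Write $\chi_\delta=\chi_{\delta,f_\delta}$ and $h_\delta=h_{\delta,f_\delta}$. By \eqref{eq:M}, the fixed point equation reads
\begin{equation}\label{eq:fp}
\cM(f_\delta)=h_\delta f_\delta+(N+\eta-h_\delta)(f_\delta-K)_+\ \ge\ h_\delta f_\delta\ \ge\ -\lambda^{-1}f_\delta .
\end{equation}

\medskip\noindent\emph{Step 2: two estimates.}
Put $L_\delta=1+\|f_\delta\|_\infty$. By \eqref{eq:fp} and \eqref{eq:M}, $\Lambda f_\delta\le\rho+Cf_\delta$. Since $\Lambda^{-1}$ preserves order and $\Lambda^{-1}\rho=1$, we get $f_\delta\le1+C\Lambda^{-1}f_\delta$. By \eqref{eq:map},
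\[
L_\delta\le2+C\|f_\delta\|_n\le2+CL_\delta^{1-1/n}\|f_\delta\|_1^{1/n}.
\]
Young's inequality gives $L_\delta\le C(1+\|f_\delta\|_1)$, and then H\"older's inequality gives
\begin{equation}\label{eq:sup}
L_\delta^q\le C\Big(1+\int f_\delta^q\Big).
\end{equation}

Next multiply \eqref{eq:fp} by $f_\delta$ and integrate. Since $\int f_\delta\Lambda f_\delta\ge0$,
\[
\lambda\int(1-\chi_\delta)f_\delta^2\le\int f_\delta\,\cM(f_\delta)+\int f_\delta^2
\le\int\big((\eta+1)f_\delta^2+2\rho f_\delta\big)\le CL_\delta^2 .
\]
As $q>2$, it follows that
\begin{equation}\label{eq:off}
\int(1-\chi_\delta)f_\delta^q\le C\lambda^{-1}L_\delta^q .
\end{equation}

\medskip\noindent\emph{Step 3: the limit $\delta\to0$.}
Keep $\lambda$ and $K$ fixed. Along some sequence $\delta\to0$, the functions $f_\delta$ converge uniformly to a function $f_*\in\mathcal K$. Put $L=1+\|f_*\|_\infty$.

If $x\notin T(f_*)$, then $(f_*,x)$ has positive distance from $Z$, because $Z$ is closed. Hence $\chi_\delta(x)=0$ for all small $\delta$ in the sequence. Fatou's lemma and \eqref{eq:off} give $\int_{\Sigma\setminus T(f_*)}f_*^q\le C\lambda^{-1}L^q$. Together with Lemma \ref{lem:contact}, this yields
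\begin{equation}\label{eq:deficit}
\int f_*^q\le A(f_*)+C\lambda^{-1}L^q .
\end{equation}
Combining \eqref{eq:deficit} with the limit of \eqref{eq:sup} and Lemma \ref{lem:basic}(iii), we obtain
\[
L^q\le CL^{q/2}+C\lambda^{-1}L^q .
\]
So there are constants $\lambda_0,C_0\ge1$, depending only on $(M,g)$, such that $L\le C_0$ whenever $\lambda\ge\lambda_0$. This holds for every value of $K$.

\medskip\noindent\emph{Step 4: conclusion.}
Choose $K=C_0$. Choose $\lambda\ge\max(\lambda_0,1/\varepsilon)$ so large that the last term in \eqref{eq:deficit} is at most $\varepsilon/2$. We have $\|f_*\|_\infty\le K-1$, and $A$ is continuous. Hence, for small $\delta$ in the sequence,
\[
f_\delta\le K,\qquad \int f_\delta^q\le A(f_\delta)+\varepsilon .
\]
Fix such a $\delta$. Then \eqref{eq:fp} becomes $\cM(f_\delta)=h_\delta f_\delta\ge-\varepsilon f_\delta$.

Suppose $x\in T(f_\delta)$. Then $(f_\delta,x)\in Z$, so $\chi_\delta(x)=1$ and $\cM(f_\delta)(x)=-\lambda^{-1}f_\delta(x)<0$. This contradicts Lemma \ref{lem:barrier}. Thus $T(f_\delta)=\emptyset$, and $f=f_\delta$ has all the required properties.
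\end{proof}

\section{Proof of Theorem \ref{thm:general}}

We first prove the version that involves only the harmonic potential.

\begin{proposition}\label{prop:harm}
Theorem \ref{thm:general}, including its equality statement, holds with $\rho$ in place of $\hat\rho$ in \eqref{eq:adm}.
\end{proposition}

\begin{proof}
Let $f_j$ be given by Theorem \ref{thm:conf} with $\varepsilon=1/j$, and put $X_j=\int\rho f_j$. The $f_j$ are uniformly bounded. By Theorem \ref{thm:conf} and Lemma \ref{lem:penrose},
\begin{equation}\label{eq:three}
\|f_j\|_q^2\le4X_j-2\mu+o(1),\qquad X_j\ge\mu,\qquad \int f_j\,\cM(f_j)\ge-o(1).
\end{equation}
The definitions of $Q$ and $\cM$ give the identity
\begin{equation}\label{eq:id}
2Q(f)+\int f\,\cM(f)=2\int\rho f-\int(2\rho-\eta)f^2 .
\end{equation}
Therefore
\[
\int(2\rho-\eta)f_j^2=4X_j-2\mu-D_j,\qquad
D_j:=2(X_j-\mu)+2Q(f_j)+\int f_j\,\cM(f_j).
\]
By \eqref{eq:three} and \eqref{eq:Q}, each of the three terms of $D_j$ is at least $-o(1)$. H\"older's inequality and the hypothesis on $\gamma$ give
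\[
\int\gamma f_j^2\le(1-s)\|f_j\|_q^2+s\int(2\rho-\eta)f_j^2\le4X_j-2\mu-sD_j+o(1).
\]
Completing the square, we find
\begin{equation}\label{eq:final}
2\mu+sD_j+\int\gamma\Big(f_j-\frac{2\rho}\gamma\Big)^2\le4\int\frac{\rho^2}\gamma+o(1).
\end{equation}
Hence $\mu\le2\int\rho^2/\gamma$, which is \eqref{eq:general}.

Now suppose that $s>0$ and equality holds. By \eqref{eq:final}, $f_j\to f:=2\rho/\gamma$ in $L^2$, and
\[
X_j\to\mu,\qquad Q(f_j)\to0,\qquad \int f_j\,\cM(f_j)\to0 .
\]
By \eqref{eq:gap}, $f$ is a positive constant. Since $\cM(f_j)\to\cM(f)$ as distributions, $\cM(f)\ge0$. The right side of \eqref{eq:id} is continuous in $L^2$, and $Q(f)=0$, so $\int f\,\cM(f)=0$. Hence $\cM(f)=0$, which means that $\Sigma$ is minimal for the smooth metric $g_f$.

Also $\int\rho f=\mu$, so $m(g_f)=\cc(g_f)$ by \eqref{eq:massf}. By Theorem \ref{thm:rig}, we may identify $(M,g_f)$ with $(\{|x|\ge r_0\},U_0^{4/(n-2)}\geuc)$, where $U_0$ is radial, harmonic and tends to $1$. The function $1/u_f$ is $g_f$-harmonic, so $U=U_0/u_f$ is Euclidean harmonic. It is constant on $\{|x|=r_0\}$ and tends to $1$, so it is radial. Thus $g=U^{4/(n-2)}\geuc$ is a Schwarzschild exterior.
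\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $R\equiv0$, then $\hat\rho=\rho$ and Proposition \ref{prop:harm} applies. Suppose $R\not\equiv0$. We show that \eqref{eq:general} holds strictly.

Let $V=\frac{n-2}{4(n-1)}R$. Choose smooth compactly supported functions $0\le V_1\le V_2\le\dots\le V$ such that $V_1\not\equiv0$ and, on each compact set, $V_k=V$ for large $k$. Let $G_k$ and $\phi_k$ solve $\Delta u=V_ku$, with
\[
G_k=1,\ \ \phi_k=0\ \text{ on }\Sigma,\qquad G_k\to0,\ \ \phi_k\to1\ \text{ at infinity}.
\]
Put $\hat\rho_k=-\partial_\nu G_k/(n-2)$ and $\rho_k=\partial_\nu\phi_k/(n-2)$. The maximum principle gives $0<G_k\le v$ and $0\le\phi_k\le\phi_1\le1-v$. By elliptic estimates and the uniqueness of $G$, we have $\hat\rho_k\to\hat\rho$ uniformly. By the Hopf lemma, $0<\rho_k\le\rho_1<\rho$.

Let $z=G_k+\phi_k$ and $\tilde g=z^{4/(n-2)}g$. This metric is asymptotically flat, and it has nonnegative scalar curvature because $V_k\le V$. It agrees with $g$ on $\Sigma$. Its capacitary potential is $G_k/z=1-\phi_k/z$. Hence
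\[
\tilde\rho=\rho_k,\qquad \tilde\eta=\eta+2\rho_k-2\hat\rho_k,\qquad 2\tilde\rho-\tilde\eta=2\hat\rho_k-\eta .
\]
Write $G_k=b|x|^{2-n}+\cdots$ and $\phi_k=1-b'|x|^{2-n}+\cdots$. Then $b'\ge\cc$, $\tilde\cc=b$ and $\tilde m=m+2b-2b'$. So $\tilde m-2\tilde\cc\le m-2\cc$.

For large $k$, the function $\gamma_k=\gamma+2s(\hat\rho_k-\hat\rho)$ is positive, and
\[
\gamma_k-s(2\tilde\rho-\tilde\eta)=\gamma-s(2\hat\rho-\eta).
\]
Proposition \ref{prop:harm}, applied to $\tilde g$ and $\gamma_k$, gives $m-2\cc\ge-2\int\rho_1^2/\gamma_k$. Letting $k\to\infty$,
\[
m-2\cc\ge-2\int\frac{\rho_1^2}\gamma>-2\int\frac{\rho^2}\gamma .\qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:ZAS}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
w=\|(\eta-\theta\hat\rho)_+\|_{n-1},\qquad s=\frac1{1+w},\qquad \gamma=s(2-\theta)\hat\rho .
\]
Then $\gamma-s(2\hat\rho-\eta)=s(\eta-\theta\hat\rho)$. The positive part of this function has norm $sw=1-s$, so \eqref{eq:adm} holds. Since $\rho\le\hat\rho$, Theorem \ref{thm:general} gives
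\[
m\ge2\cc-\frac{2(1+w)}{2-\theta}\int\frac{\rho^2}{\hat\rho}\ \ge\ \frac{2\cc}{2-\theta}(1-\theta-w).
\]
As $s>0$, equality forces $(M,g)$ to be a Schwarzschild exterior.

On a Schwarzschild exterior, $G=v=\cc/(|x|^{n-2}+\frac m2)$ with $\cc=r_0^{n-2}+\frac m2$. Let $r=\|1\|_{n-1}$ be the area radius of $\Sigma$. Direct computation gives $r\rho=1-\frac m{2\cc}$ and $r\eta=1-\frac m\cc$. Hence
\[
m=\frac{2\cc}{2-\theta}\big(1-\theta-r(\eta-\theta\rho)\big),\qquad w=r(\eta-\theta\rho)_+ .
\]
So equality holds in \eqref{eq:main} exactly when $\eta\ge\theta\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ZAS}]
Take $s=0$ and $\gamma=\rho^{2/n}/\|\rho^{2/n}\|_{n-1}$ in Theorem \ref{thm:general}. Then
\[
\int\frac{\rho^2}\gamma=\Big(\int\rho^p\Big)^{\frac n{n-1}}=\|\rho\|_p^2,
\]
which proves \eqref{eq:ZAS}. H\"older's inequality gives $\int\rho^p\le(\int\rho)^{(n-1)/n}(\int\rho^{n-1})^{1/n}$. Thus $\|\rho\|_p^2\le\cc\,\|\rho\|_{n-1}$, which is the second inequality.

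For the equality case we use that $m-2\cc$ and $\|\rho\|_p$ do not change when $g$ is replaced by $g_f$ with $f$ smooth \cite{Jau}. The first invariance is \eqref{eq:massf}. The second holds because $\rho$ becomes $f^{1-q}\rho$, the measure $d\sigma$ becomes $f^qd\sigma$, and $p(q-1)=q$. Equality holds outside a Euclidean ball, so it holds for all the metrics in the statement.

Conversely, suppose that equality holds in \eqref{eq:ZAS}. Replace $g$ by $g_f$ with $f=k\rho^{1/(q-1)}$, where $k>0$ is a constant. This makes $\rho$ constant. The new capacity is proportional to $k$, and the new value of $S:=\sigma(\Sigma)^{2/q}$ is proportional to $k^2$. Choose $k$ so that $S=2\cc$. Since $\rho$ is constant, $\|\rho\|_p^2=\cc^2/S$, and equality in \eqref{eq:ZAS} reads
\[
m=\cc=S/2 .
\]

Let $\psi\ge0$ be smooth on $\Sigma$, and extend $\psi\nu$ to a compactly supported vector field. For small $t\ge0$, its flow maps $M$ onto a region $M_t\subset M$ of the same mass $m$. Let $\rho_t$, $\cc_t$, $S_t$ be the corresponding quantities for $M_t$. Pulling back to $M$ and using elliptic estimates, we get $\rho_t=\rho+O(t)$ uniformly. Thus $\rho_t$ differs from its mean by $O(t)$, and Taylor expansion about the mean gives
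\[
\|\rho_t\|_p^2=\cc_t^2/S_t+O(t^2).
\]
Also $S_t-2\cc_t=O(t)$. Applying \eqref{eq:ZAS} to $M_t$, we obtain
\[
\frac{S_0}2=m\ge2\cc_t-\frac{2\cc_t^2}{S_t}+O(t^2)
=\frac{S_t}2-\frac{(S_t-2\cc_t)^2}{2S_t}+O(t^2)=\frac{S_t}2+O(t^2).
\]
The first variation of area therefore satisfies $\int H\psi\le0$. Since $\psi\ge0$ was arbitrary, $H\le0$.

By Theorem \ref{thm:rig}, the normalized metric is a Schwarzschild exterior $U_0^{4/(n-2)}\geuc$. As in the proof of Proposition \ref{prop:harm}, the original metric is $U^{4/(n-2)}\geuc$, where $U=U_0/u_f$ is positive, Euclidean harmonic and tends to $1$.
\end{proof}

\end{document}
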